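\documentclass[11pt]{article}
\usepackage[margin=2.95cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\calc}{{\mathcal C}}
\newcommand{\cale}{{\mathcal E}}
\newcommand{\calg}{{\mathcal G}}
\newcommand{\calw}{{\mathcal W}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{{\bf The gap problem for almost all forms and Waring's problem
with $k+1$ linear forms}\thanks{MSC2020: 11D75 (Primary), 11E76, 11P05,
11P21 (Secondary). Keywords: Davenport--Lewis problem, random form,
phase function, Alexander--Hirschowitz theorem.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
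\maketitle

\begin{abstract}
The gaps between the values at integer points of a positive form of degree
$k$ cannot tend to zero unless the form has at least $k+1$ variables.
Second moment arguments show that $2k+1$ variables are enough for almost
every form. We prove that, for every $k\geq 3$, the optimal number $k+1$ is
enough, both for almost every form and for the sum of the $k$-th powers of
almost every system of $k+1$ linear forms.
\end{abstract}

\section{Introduction}
\label{sec-intro}

Let $F$ be a real form of degree $k$ in $n$ variables. A nonempty open cone
$\calc\subset\R^n\setminus\{0\}$ will be called a {\bf positive cone} for
$F$ if $F>0$ at every nonzero point of its closure. When $F$ is positive
definite, we may take all of $\R^n\setminus\{0\}$. When
$F=L_1^k+\cdots+L_n^k$ for independent linear forms $L_i$, we may take the
cone on which all the $L_i$ are positive, whatever the parity of $k$.

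The values of $F$ on $\calc\cap\Z^n$ make up an unbounded discrete set, and
the differences between consecutive values are its {\bf gaps}. There are
only $O(X^{n/k})$ values below $X$, so the gaps at height $X$ cannot all be
$o(X^{1-n/k})$. In particular, they cannot tend to zero unless $n\geq k+1$.

The {\bf gap problem} is to decide when they do tend to zero. For
irrational positive definite quadratic forms, it goes back to Davenport and
Lewis \cite{da-le}. It was solved by Bentkus and G\"otze \cite{be-go} for
$n\geq 9$, and by G\"otze \cite{go} for $n\geq 5$. In higher degree, the
case $n=k+1$ is a real analogue of Waring's problem with the smallest
conceivable number of summands, and it lies far beyond the known methods
for individual forms. We will be concerned with its metric version, in
which the coefficients are allowed to avoid a set of measure zero.

The basic tool for such questions has been the variance of the number of
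lattice points in a set. Schmidt's theorem \cite{sc} counts the values
below $X$, for almost every linear change of variables, with an error
$O(X^{n/2k+\eps})$. This gives gaps $O(X^{1-n/2k+\eps})$, which tend to
zero for $n\geq 2k+1$. As far as we know, this is the best published range
for $k\geq 3$. The condition $n>2k$ also appears in the work of Br\"udern
and Dietmann \cite{br-di} on random diagonal inequalities. For a single
target, Athreya and Margulis \cite{at-ma} and Kelmer and Yu \cite{ke-yu}
use the variance to reach the threshold $n>k$ for certain indefinite forms,
in agreement with the pigeonhole heuristic of Ghosh, Gorodnik, and Nevo
\cite{gh-go-ne}. The correlations of the values of random forms have been
studied by VanderKam \cite{va} and by Blomer and Li \cite{bl-li}, but
averages of this kind do not exclude an occasional long gap.

The difficulty is easy to locate. When $n=k+1$, an interval of fixed length
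at height $X=M^k$ should contain about $M$ values, and the variance shows
that it is empty with probability at most about $1/M$. But there are $M^k$
intervals to be filled.

Our main result, Theorem \ref{thm-gaps}, settles the metric problem in
every degree $k\geq3$: the gaps of almost every form tend to zero as soon
as $n\geq k+1$. The same holds in the much smaller family of sums of
powers. For almost every system of $k+1$ linear forms in $k+1$ variables,
every large real number $X$ can be written as
$$
X=L_1(m)^k+\cdots+L_{k+1}(m)^k+O\bigl(X^{-\frac{1}{k(k+2)}+\eps}\bigr),
\qquad m\in\Z^{k+1},\quad L_i(m)>0 .
$$
In the space of all forms, whose dimension is $D=\binom{n+k-1}{k}$, our
exponent for the gaps exceeds the best conceivable one, $1-n/k$, by at most
$n^2/kD+\eps$. The number of solutions is asymptotically at least the
expected one, and the coordinates of $m$ may be required to be primes, up
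to sign. We also bound the Hausdorff dimension of the set of exceptional
forms.

The proof starts from the fact that an interval which contains no value of
$F$ is missed by every subcone of $\calc$. We will find $J\geq n$ narrow
subcones for which the mean of the product of the squared counting errors
is as small as if the errors were independent. The probability $1/M$ above
then becomes $M^{-J+\eps}$, and $J=k+1$ is just enough.

To estimate this mean, we regard $F(x)$ as a phase function whose base
variable is the form itself. Weinstein \cite{we} uses this phase function
for quadratic forms, where it is nondegenerate because the gradient at a
nonzero point can be prescribed by varying the form. We need the gradients
at $J$ points to be prescribed simultaneously. The resulting orthogonality
is of the kind used by Fefferman \cite{fe} and C\'ordoba \cite{co}. The
idea of replacing a high power by a product over transversal pieces belongs
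to multilinear restriction theory; see Bennett, Carbery, and Tao
\cite{be-ca-ta} and Bourgain and Guth \cite{bo-gu}.

The argument does not exhibit any particular form with small gaps, and it
gives a lower bound for the number of solutions rather than an asymptotic
formula. It does not apply to quadratic forms or to the family of diagonal
forms, for reasons explained in Remark \ref{rmk-quadratic}. It would be
interesting to know whether the loss $n^2/kD$ in the exponent can be
removed altogether.

\section{Independent points for a family of forms}
\label{sec-independent}

From now on, $k\geq 3$ and $n\geq 4$. A {\bf family of forms} is a real
polynomial $F(a,x)$ on $\R^d\times\R^n$ which is homogeneous of degree $k$
in $x$. We write $F_a$ for the form $F(a,\cdot)$.

Nonzero points $\xi_1,\ldots,\xi_J$ of $\R^n$ are {\bf independent at} $a$
if the map
$$
b\mapsto\bigl(\nabla_xF(b,\xi_1),\ldots,\nabla_xF(b,\xi_J)\bigr)\in\R^{nJ}
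$$
is a submersion at $b=a$. Let $K(a,x)$ be the $d\times n$ matrix
$\partial^2F/\partial a\,\partial x$. By transposition, independence means
that the linear map
$$
(v_1,\ldots,v_J)\mapsto \sum_j K(a,\xi_j)v_j
$$
is injective. Geometrically, the cone in $\R^d$ parametrized by
$x\mapsto\nabla_aF(a,x)$ has $n$-dimensional tangent spaces at the images
of the $\xi_j$, and the sum of these spaces is direct.

Let $A_J\subset\R^d$ be the open set of parameters at which some $J$ points
are independent. For $a\in A_J$, the dependent $J$-tuples lie in a proper
algebraic subset of $(\R^n)^J$, so they have measure zero. Independence is
unaffected when the $\xi_j$ are multiplied by separate positive scalars.

\begin{ex}
\label{ex-monomials}
Fix any form $P$ of degree $k$, and let
$$
F(a,x)=P(x)+\sum_{i,l=1}^n a_{il}\,x_i^{k-1}x_l .
$$
Since $k\geq3$, the gradient of the sum at the basis vector ${\bf e}_j$ has
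$l$-th component $a_{jl}$ for $l\neq j$, and $ka_{jj}$ for $l=j$. The basis
vectors are therefore independent at every $a$, and $A_n=\R^{n^2}$.
\end{ex}

\begin{ex}
\label{ex-powers}
Let $a$ be an $n\times n$ matrix, with rows $L_1,\ldots,L_n$, and let
$$
F(a,x)=L_1(x)^k+\cdots+L_n(x)^k .
$$
The derivative of $F_a$ at the identity matrix in the direction $(c_{il})$
is $k\sum c_{il}x_i^{k-1}x_l$. By the previous example, the basis vectors
are independent there. If $a$ is any invertible matrix, the identity
$F(b,x)=F(ba^{-1},ax)$ shows that the vectors $a^{-1}{\bf e}_j$ are
independent at $a$. Thus $A_n$ contains $\mathrm{GL}(n,\R)$.
\end{ex}

\begin{ex}
\label{ex-all}
Let $a$ be the vector of all $D=\binom{n+k-1}{k}$ coefficients of a form.
The theorem of Alexander and Hirschowitz \cite{al-hi} (see also
\cite{br-ot}) states that, for $k\geq3$, the linear map which sends a
complex form to its gradients at $J$ general points of $\C^n$ has maximal
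rank, unless $(n,k,J)$ is one of
$$
(3,4,5),\qquad (4,4,9),\qquad (5,4,14),\qquad (5,3,7).
$$
All four exceptions have $nJ\geq D$, so the map is onto whenever $nJ<D$.
The points may be taken real, since $\R^n$ is Zariski dense in $\C^n$.
Hence $A_J=\R^D$ for
$$
J=\lceil D/n\rceil-1 .
$$
The $n^2$ monomials of Example \ref{ex-monomials} are distinct and do not
include $x_1x_2x_3^{k-2}$, so $D>n^2$, and this $J$ is at least $n$.
\end{ex}

\begin{rmk}
\label{rmk-quadratic}
Every quadratic form satisfies
$\langle\nabla Q(\xi_1),\xi_2\rangle=\langle\nabla Q(\xi_2),\xi_1\rangle$,
so no two points are independent for a family of quadratic forms. The same
is true of the family of diagonal forms of any degree, because independence
requires $nJ\leq d$. The value $J=1$ corresponds to the usual variance
argument.
\end{rmk}

\section{Phase functions in the coefficients}
\label{sec-phase}

Write $e(t)=e^{2\pi i t}$. Our counting functions will be superpositions of
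the functions $a\mapsto e(\sigma F(a,x))$ with $\sigma>0$, and of their
conjugates. It is convenient to combine $\sigma$ and $x$ into one variable
in which the phase is homogeneous of degree $1$. Let
$\kappa(y)=|y|^{1/k-1}y$, which is a diffeomorphism of
$\R^n\setminus\{0\}$, and set $G(a,y)=F(a,\kappa(y))$. Then
\begin{equation}
\label{eq-y}
\sigma F(a,x)=G(a,y),\qquad\text{where } y=\sigma|x|^{k-1}x .
\end{equation}
The matrix
$$
H(a,y)=\frac{\partial^2G}{\partial a\,\partial y}(a,y)
=K(a,\kappa(y))\,d\kappa(y)
$$
is positively homogeneous of degree $0$ in $y$.

Suppose that $\xi_1,\ldots,\xi_J$ are independent at $a_0$. Since
$\kappa(\xi_j)$ is a positive multiple of $\xi_j$ and $d\kappa$ is
invertible, there is $c>0$ such that
$$
\Bigl|\sum_j H(a_0,\xi_j)v_j\Bigr|\geq 2c\max_j|v_j|
$$
for all $v_1,\ldots,v_J$. Choose open balls $B\ni a_0$ and $U_j\ni\xi_j$,
with $0\notin\overline{U}_j$, such that
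$$
\|H(a,y)-H(a_0,\xi_j)\|\leq c/J\qquad\text{for }a\in B,\ y\in U_j .
$$
By homogeneity, this inequality persists for $y$ in the convex cone
$\widetilde U_j=\{tx\mid t>0,\ x\in U_j\}$.

Given two points $y_j,y_j'$ in each of the cones $\widetilde U_j$, put
$$
\Phi(a)=\sum_{j=1}^J\bigl(G(a,y_j)-G(a,y_j')\bigr),
\qquad r=\max_j|y_j-y_j'| .
$$
Integrating along the segments from $y_j'$ to $y_j$, we find
$$
\nabla\Phi(a)=\sum_j\int_0^1
H\bigl(a,y_j'+t(y_j-y_j')\bigr)(y_j-y_j')\,dt ,
$$
and therefore
\begin{equation}
\label{eq-lower}
|\nabla\Phi(a)|\geq cr\qquad\text{for }a\in B .
\end{equation}

We will say that a system of balls $(B;U_1,\ldots,U_J)$ is {\bf adapted} if
three conditions hold: the inequality \eqref{eq-lower} is valid, with some
$c>0$, for all choices of the $y_j,y_j'$; the function $F$ is positive on
each $\overline B\times\overline U_j$; and no $\overline U_j$ meets a
coordinate hyperplane.\footnote{The last condition, beyond keeping the
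origin out of $\overline U_j$, is used only for prime variables.} By
Euler's identity, $\nabla_xF$ then has no zeros on
$\overline B\times\overline U_j$. An adapted system remains adapted when
its balls are replaced by smaller ones, so the centers and radii may be
taken rational.

For an adapted system, each derivative $\partial_a^\alpha\nabla_yG$ is
bounded on $B\times\widetilde U_j$, being homogeneous of degree $0$ in $y$.
It follows that every derivative of $\Phi/r$ is bounded on $B$,
independently of the $y_j$ and $y_j'$. The gradient of $\Phi/r$ is bounded
away from zero by \eqref{eq-lower}. Repeated integration by parts now gives
the following result.

\begin{prop}
\label{prop-phase}
If $\xi_1,\ldots,\xi_J$ are independent at $a_0$, lie on no coordinate
hyperplane, and satisfy $F(a_0,\xi_j)>0$, then there is an adapted system
of rational balls with $a_0\in B$ and $\xi_j\in U_j$. For any adapted
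system, any $\chi\in C_c^\infty(B)$, and any $N$,
$$
\int\chi(a)\,e(\Phi(a))\,da=O\bigl((1+r)^{-N}\bigr),
$$
uniformly in $y_j,y_j'\in\widetilde U_j$.
\end{prop}

Thus a large difference $y_j-y_j'$ in one cone cannot be compensated by the
differences in the others, however long the vectors themselves may be.

\section{Counting in several cones at once}
\label{sec-counting}

In this section, we split a smoothed counting function into a low frequency
part, which has the expected size for every parameter, and an oscillatory
part. We then estimate a product of $J$ oscillatory parts.

\subsection{Weights}

Lattice points will be counted with one of two {\bf weights} $\lambda$. The
first is $\lambda(m)=1$, for which we put $\gamma_0=1$. The second is
$\lambda(m)=\prod_i\log|m_i|$ when all the $|m_i|$ are prime, and
$\lambda(m)=0$ otherwise; here we put $\gamma_0=5/12$.

Let $M$ be large, and let $\Lambda=M^{-1}\Z^n$. We need only two properties
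of the weights. First, $\lambda(Mx)=O(M^\eps)$ for bounded $x\in\Lambda$.
Second, fix $0<\gamma'<\gamma_0$, and let $R$ be a cube of side
$M^{-\gamma'}$, parallel to the axes, in a fixed compact set which meets no
coordinate hyperplane. Then, uniformly in $R$,
\begin{equation}
\label{eq-cubes}
M^{-n}\sum_{x\in\Lambda\cap R}\lambda(Mx)=(1+o(1))\vol R .
\end{equation}
For the first weight this is obvious. For the second, we apply in each
coordinate Huxley's theorem \cite{hu} that $\sum_{t<p\leq t+h}\log p\sim h$
as $t\to\infty$, for $t^{7/12+\eps}\leq h\leq t$.

\subsection{Smoothed counts}

Let $w\in C_c^\infty(\R^n)$ and $\psi\in C_c^\infty(\R)$ be nonnegative.
For $M\leq T\leq M^n$, put $V=M^n/T$, and define
\begin{align*}
N_w(a,u)&=\frac1V\sum_{x\in\Lambda}\lambda(Mx)\,w(x)\,
\psi\bigl(T(F(a,x)-u)\bigr),\\
N_w^0(a,u)&=T\int w(x)\,\psi\bigl(T(F(a,x)-u)\bigr)\,dx .
\end{align*}
The sum counts integer points $m=Mx$ for which $F_a(m)$ lies in an interval
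of length about $M^k/T$ at height $uM^k$, and $V$ is the order of magnitude
of its expected value. The dependence on $M$, $T$, and $\psi$ is suppressed
in the notation.

Suppose that $a\in B$ and that $w$ is supported in one of the balls $U_j$
of an adapted system. Set
$$
S_w(a,\sigma)=M^{-n}\sum_{x\in\Lambda}\lambda(Mx)w(x)e(\sigma F(a,x)),
\qquad
I_w(a,\sigma)=\int w(x)e(\sigma F(a,x))\,dx .
$$
Fourier inversion gives
\begin{equation}
\label{eq-inversion}
N_w-N_w^0=\int_\R\widehat\psi(\sigma/T)\,e(-\sigma u)\,
\bigl(S_w(a,\sigma)-I_w(a,\sigma)\bigr)\,d\sigma .
\end{equation}
Fix $0<\gamma<\gamma_0$, let $T_0=M^\gamma$, and choose a real even
function $\rho\in C_c^\infty(\R)$ which equals $1$ on $[-1,1]$.

The part of \eqref{eq-inversion} obtained by inserting $\rho(\sigma/T_0)$
is the difference between the weighted Riemann sum and the integral of the
function $h(x)=w(x)\Psi(F(a,x)-u)$, where
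$$
\Psi(s)=T_0\int\widehat\psi(T_0\tau/T)\,\rho(\tau)\,e(T_0s\tau)\,d\tau .
$$
Since $T_0\leq T$, integration by parts shows that $|h|\ll q$ and
$|\nabla h|\ll T_0q$, with
$$
q(x)=T_0\bigl(1+T_0|F(a,x)-u|\bigr)^{-2}.
$$
The integral of $q$ over $U_j$ is bounded, because $\nabla_xF$ does not
vanish on $\overline B\times\overline U_j$. Cover the support of $w$ by a
grid of cubes of side $M^{-\gamma'}$, where $\gamma<\gamma'<\gamma_0$. On
each cube, $q$ varies by a bounded factor, and the oscillation of $h$ is
$O(M^{\gamma-\gamma'}q)$. By \eqref{eq-cubes}, this part of
\eqref{eq-inversion} tends to zero.

In the remaining part, $|\sigma|\geq T_0$. The contribution of $I_w$ tends
to zero there, since $I_w(a,\sigma)=O(|\sigma|^{-2})$ by integration by
parts in $x$. The contributions of $S_w$ for positive and negative $\sigma$
are complex conjugates. We conclude that, as $M\to\infty$,
\begin{equation}
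\label{eq-split}
N_w(a,u)-N_w^0(a,u)=2\operatorname{Re}f_w(a,u)+o(1),
\end{equation}
uniformly in $a\in B$, $u\in\R$, and $T$, where the {\bf oscillatory part}
$f_w$ is
$$
f_w(a,u)=\int_{T_0}^\infty\bigl(1-\rho(\sigma/T_0)\bigr)\,
\widehat\psi(\sigma/T)\,e(-\sigma u)\,S_w(a,\sigma)\,d\sigma .
$$

\subsection{The mixed moment}

\begin{thm}
\label{thm-moment}
Let $(B;U_1,\ldots,U_J)$ be adapted, let $w_j$ be supported in $U_j$, and
let $\chi\in C_c^\infty(B)$ be nonnegative. For every $\eps>0$,
$$
\int\chi(a)\prod_{j=1}^J|f_{w_j}(a,u)|^2\,da\ \ll\
M^\eps\bigl(V^{-1}+T_0^{2-n}\bigr)^J ,
$$
uniformly in $u\in\R$ and $M\leq T\leq M^n$.
\end{thm}

\pf
Fix a small $\delta>0$. Each $f_{w_j}$ is bounded by a fixed power of $M$,
and $\widehat\psi$ is rapidly decreasing. We may therefore stop the
integrals over $\sigma$ at $TM^\delta$, with an error smaller than any
power of $M^{-1}$.

Now expand the product. For each $j$, there is a sum over two points $x,x'$
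of $\Lambda\cap U_j$ and an integral over two numbers
$\sigma,\sigma'\in[T_0,TM^\delta]$. The coefficient attached to these
variables is independent of $a$ and is $O(M^{\delta-2n})$. Put
$$
y_j=\sigma|x|^{k-1}x,\qquad y_j'=\sigma'|x'|^{k-1}x' .
$$
These points belong to $\widetilde U_j$. By \eqref{eq-y}, the integral over
$a$ is exactly the one in Proposition \ref{prop-phase}.

The number of terms and the volume of the region of integration are bounded
by fixed powers of $M$, so the part where $r>M^\delta$ is again smaller
than any power of $M^{-1}$. The condition $r\leq M^\delta$ is a separate
condition for each $j$. Estimating the integral over $a$ trivially, we
bound what remains by a constant times $\prod_jP_j$, where
$$
P_j=M^{\delta-2n}\sum_{x,x'\in\Lambda\cap U_j}
\operatorname{meas}\bigl\{(\sigma,\sigma')\in[T_0,TM^\delta]^2\ \big|\
|y_j-y_j'|\leq M^\delta\bigr\}.
$$

The inequality $|y_j-y_j'|\leq M^\delta$ has two consequences. Comparing
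lengths, we see that it confines $\sigma'$ to an interval of length
$O(M^\delta)$ once the other variables are given. Taking the exterior
product with $x'$, we see that $|x\wedge x'|\ll M^\delta/\sigma$. The
integer vectors $m=Mx$ and $m'=Mx'$ thus satisfy
$|m\wedge m'|\ll M^{2+\delta}/\sigma$. By the proposition which follows,
the number of such pairs is
$$
O\bigl(M^{2n+(n-1)\delta}\sigma^{1-n}+M^n\bigr).
$$
Hence
$$
P_j\ll M^{(n+1)\delta}\int_{T_0}^{TM^\delta}
\bigl(\sigma^{1-n}+M^{-n}\bigr)\,d\sigma
\ll M^{(n+2)\delta}\bigl(T_0^{2-n}+V^{-1}\bigr),
$$
and it remains only to take $\delta\leq\eps/((n+2)J)$.
\qed

\begin{prop}
Fix $C\geq1$. For $h\geq0$, the number of pairs $m,m'\in\Z^n$ with lengths
between $M/C$ and $CM$ and with $|m\wedge m'|\leq h$ is
$O(M^2h^{n-1}+M^n)$.
\end{prop}

\pf
Some coordinate of $m$ has size comparable to $M$, and we may suppose that
it is $m_1$. Fix $m_1$ and $m_1'$, and let $g$ be their greatest common
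divisor. For each $i\geq2$, the minor $m_1m_i'-m_1'm_i$ is a multiple of
$g$ in $[-h,h]$, so it has $O(1+h/g)$ possible values. Two pairs
$(m_i,m_i')$ which give the same value differ by an integer multiple of
$(m_1,m_1')/g$, so each value arises $O(g)$ times. There are therefore
$O((g+h)^{n-1})$ choices for all the remaining coordinates.

We have $g\leq CM$, and each $g$ comes from $O(M^2/g^2)$ pairs
$(m_1,m_1')$. The total is at most a constant times
$$
\sum_{g\leq CM}\frac{M^2}{g^2}\bigl(h^{n-1}+g^{n-1}\bigr)
\ll M^2h^{n-1}+M^n ,
$$
as claimed.
\qed

\section{The values of $F_a$ and the exceptional parameters}
\label{sec-values}

In this section, $M=2^\nu$ runs through the powers of $2$. Once $T$ has
been chosen as a function of $M$, the level $u$ will run through the grid
$$
\calg_\nu=[1,2^k]\cap(\nu T)^{-1}\Z ,
$$
which has $O(\nu T)$ elements. To a large number $X$ we associate the $M$
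for which $M^k\leq X<(2M)^k$, and a point $u\in\calg_\nu$ within
$(\nu T)^{-1}$ of $X/M^k$.

We fix a countable set $\calw$ of nonnegative functions in
$C_c^\infty(\R^n)$ such that every nonnegative continuous function
$\varphi$ of compact support is a uniform limit of members $w\leq\varphi$
of $\calw$. We also fix a sequence of smooth functions $\psi$ with compact
support in $(0,1)$, with values in $[0,1]$, and with positive integrals
tending to $1$.

Let $\calc$ be a positive cone for $F_a$, and let $u_\infty>0$. We denote
by $\Sigma$ the part of the hypersurface $F_a=u_\infty$ which lies in
$\calc$ and on no coordinate hyperplane. It carries the finite measure
$\mu$ given by surface area divided by $|\nabla F_a|$. Since $\Sigma$ is
transversal to the rays through the origin, almost every $J$-tuple of its
points is independent at $a$, provided that $a\in A_J$. For $w$ supported
in $\calc$, the coarea formula gives
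\begin{equation}
\label{eq-coarea}
N_w^0(a',u)\longrightarrow\Bigl(\int\psi\Bigr)\int_\Sigma w\,d\mu
\qquad\text{as } a'\to a,\ u\to u_\infty,\ T\to\infty .
\end{equation}

\subsection{Values in every short interval}

\begin{thm}
\label{thm-main}
Let $J\geq n$, and let $\lambda$ be either of the two weights. Almost every
$a\in A_J$ has the following property. If $\calc$ is a positive cone for
$F_a$ and
$$
\theta>1-\frac{n}{k}\cdot\frac{J}{J+1},
$$
then, as $X\to\infty$, uniformly for $\eta\geq X^\theta$,
\begin{equation}
\label{eq-main}
\sum_{\substack{m\in\calc\cap\Z^n\\ X<F_a(m)\leq X+\eta}}\lambda(m)
\ \geq\ (1-o(1))\,\vol\{x\in\calc\mid X<F_a(x)\leq X+\eta\}.
\end{equation}
\end{thm}

\pf
For $J\geq n\geq4$, we have $n/(J+1)\leq n/(n+1)<\frac{5}{12}(n-2)$. We may
therefore fix $\gamma<\gamma_0$ such that $\gamma(n-2)>n/(J+1)$. Let
$T=M^\beta$, where $\beta$ is a rational number with
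$$
n-\gamma(n-2)<\beta<\frac{nJ}{J+1}.
$$
The first inequality ensures that $T\geq M$ and $T_0^{2-n}\leq V^{-1}$. The
second says that $TV^{-J}$ is a negative power of $M$. By Theorem
\ref{thm-moment},
$$
\sum_\nu\ \sum_{u\in\calg_\nu}\int\chi(a)\prod_j|f_{w_j}(a,u)|^2\,da<\infty .
$$
Since $\chi$ is arbitrary, almost every $a\in B$ satisfies
\begin{equation}
\label{eq-product}
\max_{u\in\calg_\nu}\ \prod_{j=1}^J|f_{w_j}(a,u)|\longrightarrow0
\qquad\text{as }\nu\to\infty .
\end{equation}
There are only countably many choices of $\beta$, of $\psi$, of an adapted
system of rational balls, and of $w_j\in\calw$ supported in $U_j$. Remove
the corresponding null sets, fix a remaining $a\in A_J$, and let $\calc$ be
a positive cone for $F_a$.

We first prove \eqref{eq-main} for the {\bf basic intervals}
$(X,X+M^k/T]$. It is enough to show that every sequence of values of $X$
tending to infinity has a subsequence along which \eqref{eq-main} holds.
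Pass to a subsequence on which the associated points $u$ converge to some
$u_\infty$. By a diagonal argument, we may also suppose that
$N_w(a,u)-N_w^0(a,u)$ has a limit in $[-\infty,\infty]$ for each
$w\in\calw$ and each $\psi$. Fix $\psi$ for the moment, and call this limit
$\ell(w)$.

Let $Z$ be the set of those points of $\Sigma$ of which every neighborhood
in $\R^n$ contains the support of some $w\in\calw$ with $\ell(w)\neq0$. It
is closed in $\Sigma$. Suppose that $Z$ contained $J$ points independent at
$a$. Proposition \ref{prop-phase} would provide an adapted system of
rational balls around $a$ and these points, and we could choose $w_j$
supported in $U_j$ with $\ell(w_j)\neq0$. By \eqref{eq-split}, all the
$|f_{w_j}(a,u)|$ would eventually be bounded away from zero along our
subsequence, contrary to \eqref{eq-product}. Thus $Z^J$ consists of
dependent tuples. These form a null set, and so $\mu(Z)=0$.

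Given $\delta>0$, choose a compact subset of $\Sigma\setminus Z$ with
measure greater than $\mu(\Sigma)-\delta$. Cover it by finitely many open
subsets of $\calc$, each having the property that $\ell(w)=0$ for all
$w\in\calw$ supported in it. Take a subordinate partition of unity on the
compact set, and approximate its members from below. This produces
$w_1,\ldots,w_s\in\calw$, supported in $\calc$, such that
$$
\ell(w_i)=0,\qquad \sum_iw_i\leq1,\qquad
\sum_i\int_\Sigma w_i\,d\mu>\mu(\Sigma)-\delta .
$$
We have $T|u-X/M^k|\leq1/\nu$, and $\psi$ has compact support in $(0,1)$.
For large $X$, every point counted by $N_{w_i}(a,u)$ therefore gives a
value of $F_a$ in the basic interval. The left side of \eqref{eq-main} is
then at least $V\sum_iN_{w_i}(a,u)$. By \eqref{eq-coarea}, this is
eventually at least
$$
V\Bigl(\int\psi\Bigr)\bigl(\mu(\Sigma)-\delta\bigr).
$$
The volume on the right side of \eqref{eq-main} is asymptotic to
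$V\mu(\Sigma)$, again by the coarea formula. Letting $\delta\to0$ and
$\int\psi\to1$, we obtain the assertion for basic intervals.

For a general interval, choose $\beta$ so close to $nJ/(J+1)$ that
$1-\beta/k<\theta$. Starting from $X$, fill $(X,X+\eta]$ with consecutive
basic intervals, until what is left is contained in a single one. The
volume of $\{x\in\calc\mid F_a(x)\leq t\}$ is a constant times $t^{n/k}$.
The part left over thus corresponds to a volume
$O((X+\eta)^{(n-\beta)/k})$, out of a total which is
$\gg\eta(X+\eta)^{n/k-1}$. The ratio is $O(X^{1-\beta/k-\theta})$ when
$\eta\leq X$, and $O(X^{-\beta/k})$ when $\eta\geq X$. In both cases it
tends to zero, and \eqref{eq-main} follows by addition.
\qed

\medskip

We now insert the value $J=n$ from Example \ref{ex-powers}, and the value
$J=\lceil D/n\rceil-1$ from Example \ref{ex-all}, for which
$n/(J+1)\leq n^2/D$. The resulting exponents are negative when $n\geq k+1$,
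because $n^2/(n+1)>n-1$ and $n^2<D$. Together with the count of values in
the introduction, this proves:

\begin{thm}
\label{thm-gaps}
Let $k\geq3$, $n\geq4$, and $D=\binom{n+k-1}{k}$.

{\rm (a)} For almost every system of real linear forms $L_1,\ldots,L_n$ in
$n$ variables, the gaps at height $X$ between the numbers
$L_1(m)^k+\cdots+L_n(m)^k$, with $m\in\Z^n$ and all $L_i(m)>0$, are
$$
O\bigl(X^{1-\frac{n^2}{k(n+1)}+\eps}\bigr)\qquad\text{for every }\eps>0 .
$$

{\rm (b)} For almost every real form of degree $k$ in $n$ variables, the
gaps at height $X$ on any positive cone are
$$
O\bigl(X^{1-\frac nk+\frac{n^2}{kD}+\eps}\bigr)
\qquad\text{for every }\eps>0 .
$$

Both statements remain true when the $|m_i|$ are restricted to be prime.
In both families, the gaps tend to zero for almost every member if
$n\geq k+1$, and for no member if $n\leq k$.
\end{thm}

\begin{ex}
For sums of the cubes of four linear forms, the exponent in (a) is $-1/15$.
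For positive definite quartic forms in five variables, the exponent in (b)
is $-9/56$, while that of the mean gap is $-1/4$. For sextic forms in seven
variables, the two exponents are $-125/792$ and $-132/792$.
\end{ex}

\begin{rmk}
The Alexander--Hirschowitz theorem is needed only for the exponent in (b).
That the gaps of almost every form tend to zero for $n\geq k+1$ already
follows from Example \ref{ex-monomials}, which shows in addition that all
but $n^2$ of the coefficients may be prescribed arbitrarily.
\end{rmk}

\subsection{The dimension of the exceptional set}

Call $a$ {\bf exceptional} if $F_a$ has a positive cone on which the gaps
do not tend to zero. Every form with rational coefficients which has a
positive cone is of this kind. A gap survives a small change in the
coefficients, and this allows us to turn the estimate for the measure of
the bad parameters into one for their dimension.

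\begin{prop}
If $n>k$, the exceptional points of $A_J$ form a set of Hausdorff dimension
at most $d+1-J(n-k)/k$.
\end{prop}

\pf
Take $\lambda=1$ and $T=\nu M^k$, so that $V=M^{n-k}/\nu$. Since $k\geq3$,
we can choose $\gamma<1$ with $\gamma(n-2)\geq n-k$; then
$T_0^{2-n}\leq V^{-1}$. Fix one of the functions $\psi$.

Consider the following data: an adapted system of rational balls, functions
$w_j\in\calw$ supported in $U_j$, a closed rational ball $B'\subset B$, and
a rational number $c>0$. Let $\cale_\nu$ be the set of $a\in B'$ for which
there is $u\in\calg_\nu$ such that
$$
|f_{w_j}(a',u)|\geq c\qquad\text{for all }j\text{ and all }a'
\text{ with }|a'-a|\leq1/T .
$$
By Theorem \ref{thm-moment}, the open $1/T$-neighborhood of $\cale_\nu$ has
measure $O(M^\eps TV^{-J})$. Choosing a maximal $2/T$-separated subset, we
can cover $\cale_\nu$ by $O(M^\eps T^{d+1}V^{-J})$ balls of radius $2/T$.
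For small enough $\eps$, the sum over $\nu$ of the $s$-th powers of these
radii converges if $s>d+1-J(n-k)/k$. The points which belong to infinitely
many $\cale_\nu$ therefore satisfy the stated bound. There are only
countably many choices of the data, so it suffices to show that each
exceptional $a\in A_J$ is such a point for one of them.

Let $\calc$ be a positive cone on which $F_a$ has infinitely many gaps
longer than some $\eta>0$, and let $X$ run through their midpoints. After
passing to a subsequence, the associated points $u$ converge to some
$u_\infty$. Choose independent points $\xi_1,\ldots,\xi_J\in\Sigma$ and an
adapted system of rational balls with $a\in B$ and
$\xi_j\in U_j\subset\calc$. Choose $B'\ni a$, and choose $w_j\in\calw$
supported in $U_j$ and positive at $\xi_j$.

If $|a'-a|\leq1/T$, any point $x$ counted by $N_{w_j}(a',u)$ would satisfy
$$
|F_a(Mx)-X|\ll M^k/T=1/\nu .
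$$
For large $\nu$, this would put a value of $F_a$ inside the gap. Hence
$N_{w_j}(a',u)=0$. On the other hand, $N^0_{w_j}(a',u)$ has a positive
limit by \eqref{eq-coarea}. It follows from \eqref{eq-split} that, for a
suitable $c$, the point $a$ belongs to $\cale_\nu$ for all large $\nu$
which occur in the subsequence.
\qed

\medskip

For sums of $k+1$ powers of linear forms, the exceptional set thus has
codimension at least $1/k$. Among all forms in $k+1$ variables, its
codimension is at least $\binom{2k}{k}/(k(k+1))-1-1/k$, which grows
exponentially with the degree.

\end{document}
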